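# A Kobayashi–Hitchin correspondence for ancient solutions of the Yang–Mills–Higgs flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite-energy ancient solutions of the Hermitian–Yang–Mills flow on a Higgs bundle over a compact Kähler manifold of any dimension. They correspond bijectively to filtrations by saturated Higgs subsheaves whose quotients have strictly increasing slopes and are equipped with Hermitian–Einstein metrics. As $t\to-\infty$, the associated Yang–Mills–Higgs flow converges exponentially away from the singular set of the filtration and blows up at every point of that set. We also show that the whole unstable set of a smooth critical point is homeomorphic to an affine variety on which the flow is linear.

## 1. Introduction

Let $(X,\omega)$ be a compact connected Kähler manifold. Let $(E,\phi)$ be a Higgs bundle of rank $r$, encoded by $D''=\bar\partial+\phi$ with $(D'')^2=0$. The case $\phi=0$ is allowed. A Hermitian metric $h$ has mean curvature $K_h=i\Lambda(F_h+[\phi,\phi^*])$.

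An unlabelled integral is taken over $X$, with total volume normalised to $1$. The degree of a torsion-free sheaf is $\int i\Lambda F$ for a smooth metric on its determinant.

The Hermitian–Yang–Mills flow is
$$h^{-1}\partial_th=-K_h.\tag{1}$$
Choose an isometry $\Phi_0$ from $(E,h(0))$ to a fixed Hermitian bundle $V$, and set
$$\Phi_t^{-1}\partial_t\Phi_t=-\tfrac12K_{h(t)},\qquad y_t=\Phi_tD''\Phi_t^{-1}.\tag{2}$$
Then $\Phi_t:(E,h(t))\to V$ is an isometry, and $y_t$ is a trajectory of the Yang–Mills–Higgs flow, up to a constant rescaling of time. Every trajectory arises in this way.

A solution is *ancient* if it is smooth on $X\times(-\infty,0]$. It then extends to all $t\in\mathbb R$. It has *finite energy* if $\sup_t\int|K_{h(t)}|^2<\infty$. Every flow line leaving a critical point is of this kind, so these are the solutions that Morse theory has to describe.

### Previous results

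The forward limit of the flow is well understood. It is the double dual of the graded sheaf of the Harder–Narasimhan–Seshadri filtration. This is due to Daskalopoulos, Råde and Wilkin on curves [Da, Ra, W1], and to Daskalopoulos–Wentworth, Sibley, Jacob and Li–Zhang in higher dimensions [DW, Sb, J, LZ]. Jiang–Zhang [JZ] treat reflexive Higgs sheaves. Lam [La] determines the forward growth of $h(t)$ for semistable bundles with locally free graded sheaf.

For the backward direction, the best result I know is Wilkin's [W2]. Let $X$ be a curve and $y_*$ a critical point. Wilkin shows that a Higgs bundle is isomorphic to one that flows back to $y_*$ exactly when it has a filtration with polystable quotients of increasing slope and graded object $y_*$.

That theorem describes isomorphism classes rather than solutions. It concerns solutions with a smooth backward limit, and its proof uses a slice theorem and a Łojasiewicz gradient inequality at that limit. For quiver representations Wilkin obtained a local homeomorphism between the unstable set and its linear model [W3]. In higher dimensions there is a local unstable manifold theorem at smooth Yang–Mills connections [NKM], but I know of no earlier classification.

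### Results

A *reverse filtration* of $(E,\phi)$ is a chain
$$0=E_0\subsetneq E_1\subsetneq\dots\subsetneq E_m=E$$
of saturated $\phi$-invariant coherent subsheaves with the following two properties:

- the quotients $Q_j=E_j/E_{j-1}$ have slopes $\lambda_1<\dots<\lambda_m$;
- each $Q_j^{**}$ is a polystable Higgs sheaf.

Write $\mathrm{Gr}=\bigoplus Q_j$. The *singular set* $Z$ is the set where some $E_j$ is not a subbundle. It is analytic of codimension at least two.

The filtration is *metrised* if each $Q_j$ is given an admissible Hermitian–Einstein metric $H_j$. This means that $H_j$ is smooth on $X\setminus Z$, that $F_{H_j}\in L^2$, that $\Lambda F_{H_j}$ is bounded, and that $K_{H_j}=\lambda_j$. Such metrics always exist, by (F3) below.

**Theorem A.** *Finite-energy ancient solutions of (1) on $(E,\phi)$ are in bijection with metrised reverse filtrations of $(E,\phi)$. The bijection is characterised by*
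$$\lim_{t\to-\infty}e^{\lambda_jt}|z|^2_{h(t)}=\big|[z]\big|^2_{H_j}\qquad(x\notin Z,\ z\in E_{j,x}),\tag{3}$$
*where $[z]$ is the class of $z$ in $Q_j$. An ancient solution has finite energy if and only if $h(t)$ and $h(t)^{-1}$ grow at most exponentially in $|t|$, uniformly on $X$.*

Some growth condition is necessary. On the trivial line bundle, $\log h$ can be any ancient solution of the heat equation.

**Theorem B.** *Let $h$ be a finite-energy ancient solution, with trajectory $y_t$.*

1. *As $t\to-\infty$, $y_t$ converges exponentially, in every $C^k$ norm on compact subsets of $X\setminus Z$. The limit is isometrically isomorphic to $\bigoplus(Q_j,H_j)$. No subsequence or change of gauge is needed.*
2. *For every open set $U$ meeting $Z$, $\sup_U|F_{h(t)}|\to\infty$.*
3. *If $\dim X=2$ and $\phi=0$, then, with the Riemannian volume,*
$$\lim_{t\to-\infty}\|F_{h(t)}\|_{L^2}^2=\sum_j\|F_{H_j}\|^2_{L^2}+8\pi^2\operatorname{length}(\mathrm{Gr}^{**}/\mathrm{Gr}).$$

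Now let $y_*=D_*''$ be a smooth critical point on $V$. Its mean curvature $\xi$ is parallel and commutes with the Higgs field. Let $Q_1,\dots,Q_m$ be the eigenbundles of $\xi$, in increasing order of eigenvalue, and put $\mathfrak n=\bigoplus_{i<j}\operatorname{Hom}(Q_j,Q_i)$.

The *unstable set* $W^-$ consists of the pairs whose trajectory exists for all negative time and converges smoothly to $y_*$. The *negative slice* is
$$S^-=\{b\in\Omega^1(\mathfrak n):(D''_*+b)^2=0,\ (D''_*)^*b=0\}.$$
Both carry the $C^\infty$ topology.

**Theorem C.** *The slice $S^-$ is a finite-dimensional affine algebraic set, and there is a canonical homeomorphism $\Psi:S^-\to W^-$. The pair $\Psi(b)$ is isomorphic to $D_*''+b$, and its trajectory is $t\mapsto\Psi(e^{-t\xi/2}be^{t\xi/2})$.*

Theorems A and C strengthen [W2] even on curves. Section 9 gives three consequences:

- a criterion for flow lines in all dimensions;
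- a correspondence between ancient solutions on $\mathcal O_X^2$ and meromorphic functions on $X$;
- a Cayley–Bacharach criterion for bubbling at $t=-\infty$.

### Method

The existence proof develops Wilkin's idea of comparing the flow with its linearisation through Donaldson's distance-decreasing property. To cross the singular set we use a comparison inequality that needs no derivatives of the metrics, together with a cutoff that shrinks exponentially in time.

The main difficulty is the converse, since the backward limit may be singular. We first obtain the filtration from the Lyapunov exponents of $h(t)$. We then compare the solution with a rescaled time translate of itself. This gives exponential convergence without a slice theorem or a gradient inequality.

## 2. Conventions and quoted results

Put $\Delta=i\Lambda\partial\bar\partial$ and $D'=\partial_h+\phi^*$. For real functions, $\int\psi\Delta f=-\operatorname{Re}\int\langle\bar\partial f,\bar\partial\psi\rangle$. Endomorphisms carry the Hilbert–Schmidt norm. The letters $c,C,A$ denote positive constants independent of the point and the time. The symbol $h_0$ denotes a smooth reference metric on $E$.

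The heat kernel and Green's function of $X$ give two standard estimates.

**(S1)** If $f\ge0$ and $(\partial_t-\Delta)f\le C_0$, then $\sup f(t)\le C\int f(t-1)+C_0$.

**(S2)** If $\Delta f\ge-C_0$, then $\sup f\le\int f+CC_0$. Hence $\int|f-\int f|\le 2CC_0$.

We use the following published results.

**(F1) The flow and Donaldson's functional** [Do, Si]. Every smooth initial metric gives a unique smooth solution of (1) for all later times, and $\frac d{dt}\int|K|^2=-2\int|D''K|^2$.

There is a functional $\mathcal M$ with $\mathcal M(h_0)=0$ and variation $\int\operatorname{tr}(K_hh^{-1}\dot h)$. Along (1) it satisfies $\frac d{dt}\mathcal M=-\int|K|^2$. For $h=h_0e^s$ and $h_\tau=h_0e^{\tau s}$,
$$\int\operatorname{tr}(K_{h_0}s)\le\mathcal M(h)\le\int\operatorname{tr}(K_hs),\tag{4}$$
$$\int\operatorname{tr}\big((K_h-K_{h_0})s\big)=\int_0^1\!\!\int|D''s|^2_{h_\tau}\,d\tau.\tag{5}$$

**(F2) Interior estimates** [BS, Proposition 1]; see also [JW, Theorem C.1]. In a local holomorphic frame, bounds on $h$, $h^{-1}$ and $\Lambda F_h$ give interior $C^{1,\alpha}$ bounds on $h$.

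Equation (1) is a semilinear heat equation in such a frame. Parabolic regularity therefore turns bounds on $h$, $h^{-1}$ and $K_h$ on a parabolic cylinder into interior bounds on all derivatives. These estimates are uniform for Higgs structures in a $C^\infty$-bounded set, since such structures have uniformly controlled local holomorphic frames [DK, §2.2].

**(F3) Admissible metrics** [BS, Theorem 2], [BiS, Lemma 2.3 and Corollary 3.5]. Let $Q$ be a torsion-free Higgs sheaf. Suppose it has a metric, defined off an analytic set of codimension at least two, with $F\in L^2$ and $\Lambda F$ bounded. Then local holomorphic sections of $Q^{**}$ have locally bounded norm. The same applies to duals and determinants.

Such a metric with $K$ a constant scalar exists if and only if $Q^{**}$ is polystable. The constant is then the slope, and the metric extends smoothly wherever $Q^{**}$ is locally free.

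**(F4) Weakly holomorphic subbundles** [UY], [Si, §5]. Suppose $\pi\in W^{1,2}(\operatorname{End}E)$ satisfies $\pi=\pi^*=\pi^2$ and $(1-\pi)D''\pi=0$. Then $\pi$ is almost everywhere the projection onto a saturated $\phi$-invariant coherent subsheaf.

**(F5) The deterministic Oseledets theorem** [Ru, Proposition 1.3]. Let $h(t)=h(0)e^{s(t)}$, $t\le0$, be inner products on $\mathbb C^r$ with $|h^{-1}\dot h|_h$ bounded. Suppose the ordered eigenvalues of $s(t)/|t|$ converge, with distinct limits $\lambda_1<\dots<\lambda_m$. Then $s(t)/|t|$ itself converges. If $V_j$ is the sum of the first $j$ eigenspaces of the limit, then
$$|t|^{-1}\log|z|^2_{h(t)}\to\lambda_j\qquad(z\in V_j\setminus V_{j-1}).$$
This is Ruelle's statement applied to the matrices $e^{s(-l)/2}e^{-s(1-l)/2}$, $l\ge1$.

## 3. Comparison estimates

**Lemma 1.** *Let $G$ be a smooth nowhere vanishing section of a Hermitian Higgs bundle over an open subset of $X$. Put $v=\log|G|^2$ and $\varepsilon=|D''G|/|G|$. For every compactly supported Lipschitz function $\psi\ge0$,*
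$$\int\psi\Big(-\frac{\langle KG,G\rangle}{|G|^2}-\Delta v\Big)\le\int\big(\psi\varepsilon^2+2\varepsilon|\bar\partial\psi|\big).$$
*If the metric solves (1) and $G$ is independent of $t$, the left side equals $\int\psi(\partial_t-\Delta)v$.*

*Proof.* Put $e=G/|G|$ and $\theta=\langle\bar\partial e,e\rangle$. Since $|e|=1$, we have $\langle\partial_he,e\rangle=-\bar\theta$. The Bochner–Kodaira identity $(D')^*D'-(D'')^*D''=K$ gives
$$\int\psi\langle Ke,e\rangle=\int\psi\big(|D'e|^2-|D''e|^2\big)-2\operatorname{Re}\int\langle\theta,\bar\partial\psi\rangle.$$
The components of $D'e$ and $D''e$ along $e$ have equal norms. The component of $D''e$ orthogonal to $e$ has norm at most $\varepsilon$. So the first integrand on the right is at least $-\psi\varepsilon^2$.

Finally, $\theta=\langle\bar\partial G,G\rangle/|G|^2-\frac12\bar\partial v$. The first term has norm at most $\varepsilon$. The second contributes $-\int\psi\Delta v$ to the right side. ∎

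For two metrics $h,h'$, let $e^{s_1},\dots,e^{s_r}$ be the eigenvalues of $h^{-1}h'$. Define pointwise
$$d(h,h')=\max_p|s_p|,\qquad\delta(h,h')=\log\Big(\frac1r\sum_p\cosh s_p\Big).$$
The function $d$ is a complete distance on the inner products of a fibre, and
$$\delta\le d\le\delta+\log2r,\qquad d\le C(\delta+\sqrt\delta).\tag{6}$$

Write $E'=(E,h')$. The section $G=(\mathrm{id},\mathrm{id})$ of $\operatorname{Hom}(E,E')\oplus\operatorname{Hom}(E',E)$ satisfies $\log|G|^2=\delta+\log 2r$. For solutions $h,h'$ of (1), Lemma 1 therefore gives the inequalities of Donaldson and Simpson
$$(\partial_t-\Delta)\delta(h,h')\le0,\qquad(\partial_t-\Delta)\delta(h,h_0)\le\sup|K_{h_0}|.\tag{7}$$
For arbitrary metrics it gives
$$\Delta\delta(h,h')\ge-|K_h|-|K_{h'}|.\tag{8}$$
Taking $G=\mathrm{id}$ gives the same inequalities for $\log\operatorname{tr}(h^{-1}h')$.

Call $f$ a *subsolution* if $f(t)\le e^{(t-t')\Delta}f(t')$ whenever $t'<t$. Call it a *supersolution* if $-f$ is a subsolution.

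**Lemma 2.** *Along (1), the sum of the $p$ largest eigenvalues of $K$ is a subsolution, and the sum of the $p$ smallest is a supersolution. In particular, the operator norm of $K$ is a subsolution.*

*Proof.* For solutions $h,h'$, the function $l^{-1}\log\operatorname{tr}\operatorname{Sym}^l\wedge^p(h^{-1}h')$ is a subsolution. As $l\to\infty$, it converges uniformly to the logarithm of the largest eigenvalue of $\wedge^p(h^{-1}h')$. Take $h'(t)=h(t\mp\tau)$, divide by $\tau$, and let $\tau\downarrow0$. ∎

The next lemma adapts Brézis's smoothing estimate for gradient flows of convex functions [Br].

**Lemma 3.** *Let $h$ solve (1) on $[t_0,t_0+T]$ with $T\ge1$, and put $R=\sup d(h(t_0),h_0)$. Then*
$$\int|K_{h(t_0+T)}|^2\le C(1+R/T)^2.$$

*Proof.* Write $h=h_0e^s$. By (4),
$$\frac d{dt}\,\frac12\int|s|^2=-\int\operatorname{tr}(Ks)\le-\mathcal M(h).$$
Since $\mathcal M$ decreases along the flow, $\mathcal M(h(t_0+T/2))\le rR^2/T$. By (7), the maximum principle and (4), we also have $\mathcal M(h(t_0+T))\ge-C(R+T)$. The difference of these two values of $\mathcal M$ is at least $\frac T2\int|K_{h(t_0+T)}|^2$. ∎

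The following bound on the Higgs field is a standard argument of Simpson.

**Lemma 4.** *On a fixed Higgs bundle, a bound on $\sup|K_h|$ gives bounds on $\sup|\phi|_h$, $\sup|\Lambda F_h|$ and $\|F_h\|_{L^2}$.*

*Proof.* The field $\phi$ is a $D''$-closed section of $\operatorname{End}E\otimes\Omega^1_X$. In a unitary coframe, the Bochner formula gives
$$\Delta|\phi|^2\ge\sum_l|[\phi_l^*,\phi_l]|^2-C|\phi|^2.$$
A normal nilpotent matrix is zero. By compactness of the unit sphere, every matrix $B$ therefore satisfies $|B|^2\le C(|[B^*,B]|+\operatorname{spr}(B)^2)$, where $\operatorname{spr}$ is the spectral radius.

The eigenvalues of $\phi_l$ do not depend on $h$. Hence $\Delta|\phi|^2\ge c|\phi|^4-C$, and the maximum principle bounds $|\phi|$. This bounds $\Lambda F_h$. Finally, $\|F_h\|_{L^2}^2-\|\Lambda F_h\|^2_{L^2}$ is topological. ∎

Let $Z$ be analytic of codimension at least two. Put $X^\circ=X\setminus Z$ and $\rho=\min(1,\operatorname{dist}(\cdot,Z))$, with $\rho=1$ if $Z$ is empty. We use the standard tube estimate $\operatorname{vol}\{\rho<\epsilon\}\le C\epsilon^4$.

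Fix a smooth nondecreasing function $\eta$ with $\eta=0$ on $[0,\frac12]$ and $\eta=1$ on $[1,\infty)$.

**Lemma 5.** *Let $h,h'$ solve (1) over $X^\circ$, on an interval of times $t\le0$, for two Higgs structures on the same smooth bundle. Suppose the difference $B$ of the two structures satisfies $|B|_{h(t)}\le C\rho^{-A}e^{ct}$. Put $a=c/(A+1)$ and*
$$\chi=\eta(e^{-at}\rho),\qquad v=\delta(h,h'),\qquad M(t)=\sup_{\operatorname{supp}\chi}v,\qquad Y(t)=\int\chi^2v^2.$$
*Then*
$$Y'\le-\int|\bar\partial(\chi v)|^2+Ce^{2at}(1+M)^2.$$

*Proof.* Use $G=(\mathrm{id},\mathrm{id})$ as above. Up to sign, the components of $D''G$ are $\mathrm{id}\circ B$ and $B\circ\mathrm{id}$, with $B$ acting on $(E,h)$. Thus $\varepsilon\le|B|_h\le Ce^{at}$ on $\operatorname{supp}\chi$.

We have $\partial_t\chi\le0$, and the tube estimate gives $\int|\bar\partial\chi|^2\le Ce^{2at}$. Put $f=\chi v$ and apply Lemma 1 with $\psi=\chi^2v$. Since
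$$\operatorname{Re}\langle\bar\partial v,\bar\partial(\chi^2v)\rangle=|\bar\partial f|^2-v^2|\bar\partial\chi|^2,$$
we obtain
$$\tfrac12Y'\le-\int|\bar\partial f|^2+M^2\int|\bar\partial\chi|^2+CMe^{2at}+Ce^{at}\int\big(|\bar\partial f|+M|\bar\partial\chi|\big).$$
Young's inequality completes the proof. ∎

### Rescaling along a filtration

Consider any filtration $(E_j)$ by saturated invariant subsheaves, with ranks $r_j$ and singular set $Z$. Choose any numbers $\lambda_1<\dots<\lambda_m$. Let $\gamma>0$ be a lower bound for the gaps $\lambda_{j+1}-\lambda_j$.

The inclusion $E_j\subset E$ defines a holomorphic section $\zeta_j$ of $(\det E_j)^*\otimes\wedge^{r_j}E$. It vanishes exactly where $E_j$ is not a subbundle. Fix smooth metrics on the line bundles $\det E_j$. Łojasiewicz's distance inequality gives $|\zeta_j|_{h_0}\ge c\rho^A$.

Over $X^\circ$, identify $E$ with $\mathrm{Gr}$ by the $h_0$-orthogonal splitting. Then $D''=D''_{\rm gr}+b$, where $b$ is *lowering*: it maps each $E_j$ into $E_{j-1}$. The orthogonal projection onto $E_j$ is quadratic in $\zeta_j/|\zeta_j|$, so
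$$|b|_{h_0}\le C\rho^{-A}.\tag{9}$$

Let $\xi$ act by $\lambda_j$ on $Q_j$, and put
$$g_t=e^{t\xi/2},\qquad b_t=g_t^{-1}bg_t,\qquad D''_t=g_t^{-1}D''g_t=D''_{\rm gr}+b_t.$$
As $t\to-\infty$, $b_t\to0$ exponentially in $C^\infty_{\rm loc}(X^\circ)$.

**Lemma 6.** *Let $h$ be an ancient solution with bounded $K$, and put $H(t)=g_t^*h(t)$. Suppose that a measurable metric $H$ satisfies*
$$\int d(H(t),H)\le Ce^{ct}\qquad(t\le0).\tag{10}$$
*Then $H$ is smooth on $X^\circ$, and $H(t)\to H$ exponentially in every $C^k$ norm on compact subsets of $X^\circ$. Moreover (3) holds with $H_j=H|_{Q_j}$.*

*Proof.* By (10), $\int d(H(t),h_0)$ is bounded. For the structure $D''_t$, both $H(t)$ and $h_0$ have mean curvature bounded on compact subsets of $X^\circ$, uniformly in $t$. By (8) and the mean value inequality, $d(H(t),h_0)$ is locally uniformly bounded.

The metric $g_{t_0}^*h(t)$ solves (1) for $D''_{t_0}$. Applying (F2) on $[t_0-1,t_0]$ gives uniform local bounds on all derivatives of $H(t_0)$. Interpolation with (10) gives exponential convergence.

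For $z\in E_{j,x}$ we have $e^{\lambda_jt/2}g_{-t}z\to[z]$, which proves (3). ∎

## 4. The filtration of an ancient solution

In this section and the next, $h$ is a finite-energy ancient solution.

**Step 1: the limiting spectrum.** By Lemma 2 and (S1), $K$ is bounded on $X\times(-\infty,0]$. Let $\kappa_1\le\dots\le\kappa_r$ be its eigenvalues.

The function $\kappa_1+\dots+\kappa_p$ is a bounded supersolution. Its integral is therefore monotone in $t$, with a limit $\sigma_p$ as $t\to-\infty$. Since the heat kernel tends uniformly to $1$ for large times, the function is everywhere at least $\sigma_p$. It follows that it converges to $\sigma_p$ in $L^1$. For $p=r$ it is also a subsolution, so it is constant.

Put $\sigma_0=0$ and $\mu_p=\sigma_p-\sigma_{p-1}$. Then $\kappa_p\to\mu_p$ in $L^1$, so $\mu_1\le\dots\le\mu_r$. At every point and time,
$$\kappa_1+\dots+\kappa_p\ge\sigma_p,\qquad\operatorname{tr}K=\sigma_r,\qquad|K|^2\le|\mu|^2:=\sum_p\mu_p^2.\tag{11}$$
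The last inequality follows from the first two by summation by parts in $\sum(\kappa_p-\mu_p)(\kappa_p+\mu_p)$.

Let $\lambda_1<\dots<\lambda_m$ be the distinct values of the $\mu_p$, and put $r_j=\#\{p:\mu_p\le\lambda_j\}$.

**Step 2: Lyapunov exponents.** Write $h(t)=h(0)e^{s(t)}$, and let $s_1\le\dots\le s_r$ be the eigenvalues of $s(t)$. Put
$$f_p=s_1+\dots+s_p-\sigma_p|t|.$$
Integrating (1) on $\wedge^pE$ and using (11) gives $f_p\ge0$ and $f_0=f_r=0$. Also $|s|\le C|t|$.

Apply (4) with reference metric $h(0)$, followed by the trace inequality $\operatorname{tr}(Ks)\le\sum\kappa_ps_p$. This gives
$$|\mu|^2|t|+o(|t|)=\mathcal M(h(t))\le\int\sum_p\kappa_ps_p=|\mu|^2|t|-\sum_{p<r}(\mu_{p+1}-\mu_p)\int f_p+o(|t|).$$
Hence $\int f_{r_j}=o(|t|)$ for each $j$. The sequence $p\mapsto f_p$ is convex on each interval $[r_{j-1},r_j]$, so $\int f_p=o(|t|)$ for all $p$.

Up to a bounded function and a function of $t$ alone, $-f_p$ equals $\log\operatorname{tr}\wedge^p(h(t)^{-1}h(0))$. By (8) and (S2), we have $\int|f_p-\int f_p|\le C$.

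Divide this bound by $|t|$ and sum over $t=-l^2$, $l\in\mathbb N$. It follows that $f_p(x,-l^2)/l^2\to0$ for almost every $x$. Since $f_p$ is uniformly Lipschitz in $t$, we get $s_p(x,t)/|t|\to\mu_p$ almost everywhere.

By (F5), $s(t)/|t|$ converges almost everywhere. This defines a measurable flag $(V_j)$ in $E$.

**Step 3: the flag is holomorphic.** We follow the argument of Uhlenbeck–Yau and Simpson. Put $T=|t|\ge1$ and $\hat s=s/T$. The left side of (5) is at most $CT$. In a pointwise $h(0)$-orthonormal eigenbasis of $\hat s$, this says
$$\int\sum_{p,l}|(D''\hat s)_{pl}|^2\int_0^Te^{\tau(\hat s_p-\hat s_l)}d\tau\le C.$$
Here the $(p,l)$ entry maps the $l$-th eigenvector to the $p$-th. The inner integral is always at least $c$, and it is at least $T$ when $\hat s_p\ge\hat s_l$.

Fix $j<m$, and let $\pi$ be the $h(0)$-orthogonal projection onto $V_j$. Choose a smooth function $\vartheta$ equal to $1$ near $\lambda_1,\dots,\lambda_j$ and to $0$ near $\lambda_{j+1},\dots,\lambda_m$. Put $\pi_T=\vartheta(\hat s)$.

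The entries of $D''\pi_T$ are those of $D''\hat s$ multiplied by bounded divided differences of $\vartheta$. So the self-adjoint sections $\pi_T$ are bounded in $W^{1,2}$. They converge to $\pi$ almost everywhere, hence weakly in $W^{1,2}$.

Let $P_T$ be the spectral projection of $\hat s$ for eigenvalues below $(\lambda_j+\lambda_{j+1})/2$. Then $P_T\to\pi$ boundedly almost everywhere, and
$$\|(1-P_T)(D''\pi_T)P_T\|^2_{L^2}\le C/T.$$
In the limit, $(1-\pi)(D''\pi)\pi=0$. Differentiating $\pi^2=\pi$ gives $(1-\pi)(D''\pi)(1-\pi)=0$. Hence $(1-\pi)D''\pi=0$.

By (F4), $V_j$ is almost everywhere the fibre of a saturated invariant subsheaf $E_j$. These sheaves are nested, because they are saturated and generically nested. For almost every $x$,
$$\lim_{t\to-\infty}|t|^{-1}\log|z|^2_{h(t)}=\lambda_j\qquad(z\in E_{j,x}\setminus E_{j-1,x}).\tag{12}$$

## 5. Exponential convergence

Use the rescaling notation of Section 3 for this filtration and these numbers $\lambda_j$, with any reference metric $h_0$.

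**Proposition 7.** *There is a metric $H=\bigoplus H_j$ on $\mathrm{Gr}|_{X^\circ}$ satisfying (10). The data $(E_j,H_j)$ form a metrised reverse filtration.*

*Proof.* Pointwise norms are taken with respect to $h(t)$ unless indicated.

**Step 1: an error term with mean zero in time.** On $X^\circ$, let $\pi_j(t)$ be the $h(t)$-orthogonal projection onto $E_j$. Put
$$\Xi=\sum_j\lambda_j(\pi_j-\pi_{j-1}),\qquad u_j=\operatorname{tr}(K\pi_j)-\sigma_{r_j},\qquad u=\sum_ju_j.$$
By (11), $u_j\ge0$ and $u_0=u_m=0$. We have
$$\operatorname{tr}(K\Xi)=|\mu|^2-\sum_{j<m}(\lambda_{j+1}-\lambda_j)u_j.$$
Since $|K|^2\le|\mu|^2=|\Xi|^2$, it follows that
$$|K-\Xi|^2\le Cu.\tag{13}$$

Put $w_j=\log|\zeta_j|^2_{h(t)}+\sigma_{r_j}t$. Then $\partial_tw_j=-u_j$, so $0\le w_j(t)-w_j(0)\le C|t|$. By (12) and Hadamard's inequality, $w_j(t)/|t|\to0$ almost everywhere. Dominated convergence gives $\int w_j(t)=o(|t|)$.

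Lemma 4 bounds $\Lambda F_{h(t)}$. Since $\zeta_j$ is holomorphic, $\Delta w_j\ge-C$ as distributions on $X$. By (S2), $\sup w_j(t)\le o(|t|)$. Together with $w_j(0)\ge-C(1+|\log\rho|)$, this yields
$$\int_t^0\!\!\int u=o(|t|),\qquad\int_t^0u(x,t')\,dt'\le o(|t|)+C(1+|\log\rho(x)|),\tag{14}$$
uniformly in $x\in X^\circ$.

**Step 2: lowering forms decay exponentially.** A time-independent endomorphism-valued form $B$ satisfies $\partial_t|B|^2=-\langle[K,B],B\rangle$. If $B$ is lowering, then $-\langle[\Xi,B],B\rangle\ge\gamma|B|^2$. So (13) gives
$$\partial_t|B|^2\ge(\gamma-C\sqrt u)|B|^2\ge(\gamma/2-Cu)|B|^2.$$
Integrating from $t$ to $0$ and using (14), we obtain
$$|B|_{h(t)}\le C\rho^{-A}e^{\gamma t/8}|B|_{h_0}.\tag{15}$$

**Step 3: the fixed splitting becomes orthogonal on average.** The endomorphism $N=\xi-\Xi$ is lowering, so $|\xi|^2=|\mu|^2+|N|^2$. Since $[\Xi,\xi]=[\Xi,N]$,
$$\partial_t|N|^2=-\langle[K,\xi],\xi\rangle\ge\gamma|N|^2-C\sqrt u\,(1+|N|^2).$$
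Put $q=|N|^2/(1+|N|^2)$. Then $|\partial_tq|\le C$, and
$$\partial_t\log(1+|N|^2)\ge\gamma q-C\sqrt u.$$
At $t=0$, $|N|$ is bounded on $X^\circ$. Integrating, and using (14) and the Cauchy–Schwarz inequality, gives
$$\int_t^0\!\!\int q=o(|t|).\tag{16}$$

**Step 4: comparison with a time translate.** Put $H(t)=g_t^*h(t)$. Fix $\tau\in[0,1]$ and let
$$h'(t)=g_{-\tau}^*h(t-\tau),\qquad v=\delta(h(t),h'(t))=\delta(H(t),H(t-\tau)).$$
The metric $h'$ solves (1) for $D''_{-\tau}$, which differs from $D''$ by the lowering form $b_{-\tau}-b$. By (9) and (15), Lemma 5 applies, with constants independent of $\tau$.

Also $d(H(t),h_0)\le C(1+|t|)$ everywhere on $X^\circ$. Hence
$$Y'\le-\int|\bar\partial(\chi v)|^2+Ce^{at},\qquad Y\le C(1+|t|)^2.\tag{17}$$

We claim that $\liminf_{t\to-\infty}Y=0$. For every nonzero vector $z$,
$$\big|\partial_t\log|z|^2_{H(t)}\big|\le|K-\xi|\le C\sqrt u+|N|.$$
We have $\min(1,|N|)^2\le2q$. Since $q$ is bounded and uniformly Lipschitz in time, $(\sup_{[t-1,t]}q)^2\le C\int_{t-1}^tq$. Therefore
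$$\min(1,v)\le C\int_{t-1}^t\sqrt u+C\Big(\int_{t-1}^tq\Big)^{1/4}.$$
Put $\alpha(t)=\int\min(1,v)$. By (14), (16) and Hölder's inequality, $\int_t^0\alpha=o(|t|)$.

Splitting $X$ into $\{v\le1\}$ and $\{v>1\}$ gives $\int\chi v\le\alpha+\sqrt{\alpha Y}$. The Poincaré inequality and (17) now give
$$Y'\le-cY+C\alpha(1+Y)+Ce^{at}.$$

Suppose $Y$ were bounded below by a positive constant for all sufficiently negative $t$. Then $(\log Y)'\le-c+C'(\alpha+e^{at})$ for those $t$. Integrating would give $\log Y(t)\ge c|t|-o(|t|)$, contradicting the quadratic bound in (17). This proves the claim.

Integrate (17) from a sequence of times at which $Y\to0$. We obtain $Y(t)\le Ce^{at}$, uniformly in $\tau\in[0,1]$. By (6) and the tube estimate,
$$\int d(H(t),H(t-\tau))\le C(Y^{1/2}+Y^{1/4})+C(1+|t|)e^{4at}\le Ce^{ct}.$$
Summing over unit intervals shows that $H(t)$ is Cauchy for the distance $\int d$. Its limit $H$ satisfies (10).

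**Step 5: the limit.** By Lemma 6, the convergence is smooth on $X^\circ$. Thus $|N|^2=|\xi|^2_{H(t)}-|\mu|^2$ converges pointwise, and (16) forces its limit to be zero.

The endomorphism $g_t^{-1}\Xi g_t$ is $H(t)$-self-adjoint and lies at distance $|N|$ from $\xi$. Hence $\xi$ is $H$-self-adjoint, which means that $H=\bigoplus H_j$.

Similarly, $|K-\xi|_{h(t)}$ converges pointwise to $|K_H-\xi|_H$, where $K_H$ is computed using $D''_{\rm gr}$. By (13) and (14), this limit is zero. So $K_{H_j}=\lambda_j$.

Lemma 4 and Fatou's lemma show that $H_j$ is admissible. By (F3), $Q_j^{**}$ is polystable of slope $\lambda_j$. ∎

## 6. Existence and the proof of Theorem A

**Proposition 8.** *For every metrised reverse filtration there is a finite-energy ancient solution satisfying (10) with $H=\bigoplus H_j$.*

*Proof.* **Step 1: the model solution.** We first show that
$$d(H,h_0)\le C(1+|\log\rho|).\tag{18}$$
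Trivialise $\det E_j$ near a point of $X$. Contracting $\zeta_j$ with a local holomorphic frame of $\wedge^{r_j-1}E^*$ gives holomorphic sections of $E_j$. By (F3), their images in $Q_j$ have locally bounded $H_j$-norm.

Every $h_0$-unit vector of $E_{j,x}$ is a combination of these sections with coefficients at most $C/|\zeta_j(x)|$. Hence $H_j\le C\rho^{-A}h_0$ on $Q_j$. The same argument for the filtration of $E^*$ by annihilators gives $H_j\ge c\rho^Ah_0$. This proves (18).

The metric $k(t)=\bigoplus e^{-\lambda_jt}H_j$ solves (1) for $D''_{\rm gr}$ on $X^\circ$, and $g_t^*k(t)=H$. By (9) and (18),
$$|b|_{k(t)}\le C\rho^{-A}e^{\gamma t/2}\qquad(t\le0).$$
So Lemma 5 applies to $k$ and any solution for $D''$. Let $a$ and $\chi$ be as in that lemma.

**Step 2: solutions starting at time $-T$.** For large $T$, choose a smooth function $0\le\psi\le1$ that equals $1$ on $\{\rho\ge e^{-aT}/2\}$ and is supported in $\{\rho\ge e^{-aT}/4\}$. Let $h_T$ solve (1) on $X$ with the smooth initial metric
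$$h_T(-T)=h_0\exp\big(\psi\log(h_0^{-1}k(-T))\big).$$
Define $Y$ and $M$ as in Lemma 5 for the pair $(k,h_T)$, and put $R(t)=\sup_Xd(h_T(t),h_0)$. Then $Y(-T)=0$, and $R(-T)\le CT$ by (18).

For $1\le T_0<T$, let
$$L=\max_{[-T,-T_0]}R(t)/|t|.$$
The constants in the next estimates are independent of $T$ and $T_0$. On $[-T,-T_0]$ we have $M(t)\le(L+C)|t|$, so Lemma 5 gives
$$Y(t)\le C(1+L)^2e^{at}.$$

For $t\le-T+1$, (7) and the maximum principle give $R(t)\le C|t|$. For later $t$, apply (S1) and (7), and split the integral according to whether $\chi=1$ at time $t-1$:
$$R(t)\le C\Big(|t|+\sqrt{Y(t-1)}+e^{4at}R(t-1)\Big)\le C|t|+C(1+L)e^{at/2}.$$
Thus $L\le C+C(1+L)e^{-aT_0/2}$. Fix $T_0$ so large that the coefficient of $L$ on the right is at most $\frac12$. Then, uniformly in $T$,
$$R(t)\le C|t|,\qquad Y(t)\le Ce^{at}\qquad(-T\le t\le-T_0).\tag{19}$$

**Step 3: the limit $T\to\infty$.** Lemma 3 on $[-T,-T/2]$ bounds the energy of $h_T(-T/2)$ independently of $T$. Lemma 2 and (S1) then bound $\sup|K_{h_T(t)}|$ for $t\ge1-T/2$.

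By (19) and (F2), a subsequence converges smoothly on compact time intervals to a finite-energy ancient solution $h$. It satisfies (19) for all $t\le-T_0$. Using (6), (18) and the tube estimate,
$$\int d(h(t),k(t))\le C(Y^{1/2}+Y^{1/4})+C\int_{\{\rho<e^{at}\}}(|t|+|\log\rho|)\le Ce^{ct}.$$
This is (10). ∎

**Proof of Theorem A.** By Proposition 7 and Lemma 6, every finite-energy ancient solution has a metrised reverse filtration satisfying (3). It is unique, because (3) determines the numbers $\lambda_j$, the generic fibres of the saturated sheaves $E_j$, and the metrics $H_j$. By Proposition 8 and Lemma 6, every metrised reverse filtration occurs.

Suppose $h$ and $h'$ have the same metrised filtration. Apply Proposition 7 to both, with the same $h_0$. Then $\int\delta(h(t),h'(t))\to0$ as $t\to-\infty$. By (7), this nonnegative quantity is nonincreasing in $t$. It therefore vanishes, and $h=h'$.

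Finally, finite energy implies that $K$ is bounded, so $\sup d(h(t),h_0)\le C(1+|t|)$. This is the exponential growth condition. Conversely, that condition and Lemma 3 on $[2t,t]$ bound the energy. ∎

## 7. Proof of Theorem B

**(1)** Put $\Theta_t=\Phi_tg_t$. This is an isometry from $(\mathrm{Gr},H(t))$ to $V$ over $X^\circ$. By (2),
$$y_t=\Theta_tD''_t\Theta_t^{-1},\qquad\Theta_t^{-1}\partial_t\Theta_t=\tfrac12\big(\xi-g_t^{-1}K_{h(t)}g_t\big).\tag{20}$$
The endomorphism $g_t^{-1}K_{h(t)}g_t$ is the mean curvature of $(D''_t,H(t))$. By Lemma 6 and Proposition 7, it converges exponentially to $\xi$ in every local $C^k$ norm.

Hence $\Theta_t$ converges exponentially to an isometry $\Theta:(\mathrm{Gr},H)\to V$, and $y_t\to\Theta D''_{\rm gr}\Theta^{-1}$. The map $\Theta$ does not depend on $h_0$, since $\Theta[z]=\lim e^{\lambda_jt/2}\Phi_tz$ for $z\in E_j$.

**(2)** Let $x_0\in U\cap Z$, and choose $j$ with $\zeta_j(x_0)=0$. The holomorphic section $e^{\sigma_{r_j}t/2}\zeta_j$ has squared $h(t)$-norm $e^{w_j(t)}$. On $X^\circ$ this equals $|\zeta_j|^2_{H(t)}$, which increases to $|\zeta_j|_H^2$ as $t\downarrow-\infty$. By (F3), applied to the determinants of the quotients and to their duals, this limit lies between two positive constants.

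Suppose the curvature stayed bounded on a ball around $x_0$ along a sequence $t\to-\infty$. In radial gauge the connection forms would be bounded. Our bounded holomorphic sections would then have bounded $\bar\partial$-derivatives in that gauge, so they would be uniformly Hölder continuous on a smaller ball.

Their norms vanish at $x_0$, yet converge on a dense set to a function bounded below by a positive constant. This is a contradiction.

**(3)** On a surface, $\mathrm{Gr}^{**}$ is locally free and $H$ extends smoothly to it. For both $E$ and $\mathrm{Gr}^{**}$, Chern–Weil theory gives
$$\|F\|_{L^2}^2=\|\Lambda F\|^2_{L^2}-8\pi^2\mathrm{ch}_2.$$
By Section 4, $\|\Lambda F_{h(t)}\|_{L^2}\to\|\Lambda F_H\|_{L^2}$. The result follows from $\mathrm{ch}_2(\mathrm{Gr}^{**})=\mathrm{ch}_2(E)+\operatorname{length}(\mathrm{Gr}^{**}/\mathrm{Gr})$. ∎

## 8. Proof of Theorem C

Let $H$ be the metric of $V$. We use backward uniqueness: two solutions of (1) that agree at one time agree at all earlier times. Indeed, on a compact time interval their difference $w$ satisfies
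$$|\partial_tw+\tfrac12\nabla^*\nabla w|\le C(|w|+|\nabla w|)$$
for a fixed connection $\nabla$, so the theorem of Lions and Malgrange [LM] applies. See also [W2, Appendix A].

**Step 1: the slice.** This is the usual Kuranishi construction, which is global here. Grade $\mathfrak n$ by giving $\operatorname{Hom}(Q_j,Q_i)$ degree $j-i$. Let $\mathcal G$ be the Green operator of the elliptic complex $(\Omega^\bullet(\mathfrak n),D''_*)$.

An element $b\in S^-$ with harmonic part $\beta$ satisfies
$$b=\beta-(D''_*)^*\mathcal G(b\wedge b).$$
For any harmonic $\beta$, induction on degree gives a unique solution $b(\beta)$ of this equation. It is coclosed and polynomial in $\beta$. Thus $S^-$ is homeomorphic to the algebraic set $\{\beta:(D''_*+b(\beta))^2=0\}$.

A *framed Higgs bundle* is a Higgs bundle with a filtration by invariant subbundles and a graded isomorphism $\mathrm{Gr}\cong y_*$. After a smooth splitting, it has the form $D''_*+b$ with $b\in\Omega^1(\mathfrak n)$. This form is unique up to conjugation by $1+\nu$ with $\nu\in\Omega^0(\mathfrak n)$.

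Conjugation changes the degree-$l$ part of $b$ by $-D''_*\nu_l$, plus terms involving only lower-degree parts of $\nu$. The Bochner–Kodaira identity gives $\|D''_*\nu\|_{L^2}^2\ge\gamma\|\nu\|^2_{L^2}$, so $(D''_*)^*D''_*$ is invertible on $\Omega^0(\mathfrak n)$. By induction on degree, exactly one $\nu$ makes $b$ coclosed. Hence $S^-$ is the set of isomorphism classes of framed Higgs bundles.

**Step 2: the bijection.** A framing pulls $H$ back to $\mathrm{Gr}$, so Theorem A gives an ancient solution. There is exactly one choice of $\Phi_0$ for which the limit $\Theta$ of Section 7 is the framing. Define $\Psi$ of the framed bundle to be the resulting pair $y_0$. By Theorem B(1), it lies in $W^-$.

Conversely, a point of $W^-$ has a unique backward trajectory. This trajectory has finite energy, and its filtration has $Z=\emptyset$ by Theorem B(2). The limit $\Theta$ is an isometric isomorphism $\mathrm{Gr}\to y_*$. It intertwines the mean curvatures, so it is graded and defines a framing. By Theorem A, the two constructions are mutually inverse.

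For $b\in S^-$, let $h_b$ be the corresponding solution, and take $h_0=H$. Uniqueness in Theorem A gives $h_{b_\tau}(t)=g_\tau^*h_b(t+\tau)$, with associated isometries $\Phi_{t+\tau}g_\tau$. Therefore $\Psi(b_\tau)=y_\tau$, as asserted.

**Step 3: continuity.** Suppose $b^l\to b$ in $S^-$. The constants in Proposition 8 and Lemma 6 are uniform in $l$. By (F2), subsequences of $h_{b^l}$ converge smoothly on compact time intervals. Every limit satisfies (10), and so equals $h_b$.

The right side of the differential equation in (20) decays exponentially, uniformly in $l$, and $\Theta_{-\infty}=\mathrm{id}$. Hence the maps $\Theta_0$ converge, and $\Psi(b^l)\to\Psi(b)$.

**Step 4: continuity of the inverse.** Suppose $\Psi(b^l)\to y\in W^-$. It suffices to show that the harmonic parts of $b^l$ are bounded, since continuity and injectivity then identify every subsequential limit.

Let $\Sigma\subset S^-$ be the compact set where the harmonic part has norm one. Trajectories through $\Psi(\Sigma)$ are nonconstant. So there is $\epsilon>0$ such that the energy on $\Psi(\Sigma)$ is at most $|\xi|^2-\epsilon$.

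Suppose a subsequence of the harmonic parts tends to infinity. Then there are $T_l\to\infty$ with $(b^l)_{-T_l}\in\Sigma$. The trajectory through $\Psi(b^l)$ has energy at most $|\xi|^2-\epsilon$ on $[-T_l,0]$.

The corresponding solutions of (1) on $\Psi(b^l)$ equal $H$ at time zero, and they satisfy $|K|\le|\xi|$ by (11). By (F2), a subsequence converges to an ancient solution through $y$ whose energy never exceeds $|\xi|^2-\epsilon$. But the unique backward trajectory of $y$ has energy tending to $|\xi|^2$. This contradiction completes the proof. ∎

## 9. Consequences

**Corollary 9 (flow lines).** *Let $\mathcal F_-$ and $\mathcal F_+$ be reflexive Higgs sheaves on $X$. The following are equivalent.*

- *Some finite-energy trajectory has backward limit $\mathcal F_-$ and forward Uhlenbeck limit $\mathcal F_+$.*
- *Some Higgs bundle has a reverse filtration with $\mathrm{Gr}^{**}\cong\mathcal F_-$ and a Harder–Narasimhan–Seshadri filtration whose graded sheaf has double dual $\mathcal F_+$.*

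*On a curve, the space of flow lines from $y_*$ to the critical set of a given lower Harder–Narasimhan type is homeomorphic to*
$$\{b\in S^-:D''_*+b\text{ has that type}\}/\mathbb R.$$

*Proof.* Combine Theorems A–C with the identification of the forward limit in [W1, LZ]. ∎

**Corollary 10 (meromorphic functions).** *Consider the non-static finite-energy ancient solutions on $\mathcal O_X^2$ with $\phi=0$, up to time translation and multiplication by positive constants. They are in bijection with the nonconstant meromorphic functions on $X$. The blow-up set of a solution is the indeterminacy locus of its function.*

*Proof.* The one-step filtration gives the static solutions. Saturated rank-one subsheaves $L\subset\mathcal O_X^2$ correspond to meromorphic maps $X\dashrightarrow\mathbb P^1$. Since $L^*$ has a nonzero section, $\deg L\le0$, with equality exactly when the map is constant. So two-step reverse filtrations correspond to nonconstant maps.

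Each quotient has rank one, so its Hermitian–Einstein metric is unique up to scale. Replacing $h(t)$ by $e^{\tau'}h(t+\tau)$ multiplies $H_j$ by $e^{\tau'-\lambda_j\tau}$. Since $\lambda_1\neq\lambda_2$, this action on pairs $(H_1,H_2)$ is simply transitive. Now apply Theorems A and B. ∎

**Corollary 11 (prescribed bubbling).** *Let $X$ be a projective surface with any Kähler metric. Let $L_1,L_2$ be line bundles with $\deg L_1<\deg L_2$, and let $Z$ be a nonempty finite set. The following are equivalent.*

- *There is a finite-energy ancient Yang–Mills flow of integrable connections with backward limit $L_1\oplus L_2$, blow-up set $Z$, and energy $8\pi^2|Z|$ lost in the limit.*
- *Every holomorphic section of $\Omega^2_X\otimes L_1^*\otimes L_2$ that vanishes at all but one point of $Z$ also vanishes at the remaining point.*

*Proof.* A saturated rank-one subsheaf of a bundle is a line bundle. By Theorems A and B, the first statement therefore holds exactly when there is a locally free extension
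$$0\to L_1\to E\to L_2\otimes\mathcal I_W\to0,$$
where $W$ has support $Z$ and length $|Z|$. These conditions force $W$ to be the reduced scheme $Z$. The second statement is the Cayley–Bacharach criterion for such an extension to exist [HL, Theorem 5.1.1]. ∎

On $\mathbb{CP}^2$ with $L_1=\mathcal O(-1)$ and $L_2=\mathcal O(1)$, the second condition is vacuous. So every nonempty finite subset of $\mathbb{CP}^2$ is the backward blow-up set of a smooth eternal $SU(2)$ Yang–Mills flow.
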